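\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}

\begin{document}
\title{A telescoping proof of the Lassalle--Schlosser formula for Macdonald polynomials\\
{\small Une preuve t\'elescopique de la formule de Lassalle--Schlosser}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of the Lassalle--Schlosser recursion, which expands Macdonald polynomials in modified complete or elementary symmetric functions. After one use of the Pieri formula, each coefficient to be checked is a determinant of single sums. A telescoping sum shows that its columns are linearly dependent.

\begin{center}
\textbf{R\'esum\'e}
\end{center}
Nous donnons une preuve courte et directe de la r\'ecurrence de Lassalle--Schlosser pour les polyn\^omes de Macdonald. Une fois appliqu\'ee la formule de Pieri, chaque coefficient \`a v\'erifier est un d\'eterminant de sommes simples. Une somme t\'elescopique montre que ses colonnes sont li\'ees.
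\end{abstract}

\begin{center}
\textbf{Version fran\c{c}aise abr\'eg\'ee}
\end{center}

Lassalle et Schlosser \cite{LS1,LS2} ont \'ecrit tout polyn\^ome de Macdonald $Q_\la$ \`a $n+1$ lignes comme combinaison explicite de produits $g_rQ_\mu$, o\`u $\mu$ a $n$ lignes. Leur preuve repose sur une inversion de matrices infinies. Celle de Lassalle \cite{La2} utilise les op\'erateurs de Macdonald et une double r\'ecurrence.

Nous v\'erifions cette formule directement. Le coefficient de $Q_\kappa$ dans le second membre est proportionnel au d\'eterminant de $n$ formes lin\'eaires \'evalu\'ees sur $z,\ldots,z^n$. Ces formes s'annulent sur deux polyn\^omes, associ\'es l'un \`a $\la$ et l'autre \`a $\kappa$. Pour $\kappa\ne\la$, leur diff\'erence est une combinaison non nulle de $z,\ldots,z^n$, et le d\'eterminant est donc nul.

\section{Introduction}

The search for explicit expansions of zonal polynomials goes back to Hua \cite{H}. For Macdonald polynomials, which contain them as a limiting case, Jing and J\'ozefiak \cite{JJ} treated partitions with two rows and Lassalle \cite{La} those with three. The general case was settled by Lassalle and Schlosser \cite{LS1}, through a recursion on the number of rows whose coefficients involve a determinant.

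We know of two proofs of this recursion. The original one \cite{LS1,LS2} constructs a general pair of inverse multidimensional matrices by Krattenthaler's operator method \cite{K1,K2}, and then specializes it to the Pieri formula. The shorter one is due to Lassalle \cite{La2}. It needs only the one-box Pieri coefficients, from which it derives a recurrence that determines the unknown coefficients by a double induction. The proposed answer is then checked against this recurrence, by means of a functional equation obtained from products of Macdonald operators acting on the Cauchy kernel.

This Note gives a proof with no operators, no matrix inversion theorem and no induction. Its only input is the Pieri formula of Macdonald's book, which is also the starting point of \cite{LS1}. We apply it to the right-hand side of the recursion and look at the coefficient of one $Q_\kappa$. The products that couple the summation indices cancel, so the multiple sum is a determinant of single sums. Unless $\kappa$ is the expected partition, we can write down a linear relation between its columns.

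Several ingredients have antecedents. Polynomials with $n+1$ roots of fixed product, first-order recurrences attached to them, and a rearrangement of factors close to our Step~1 all occur in the matrix inversion of \cite{LS2}. The convention $u_{n+1}=1/t$ is taken from \cite{La2}. Krattenthaler's one-dimensional inverse can be proved by telescoping: see Ma \cite{XMa}, who credits a similar argument to Bhatnagar. Moving a multiple sum inside a determinant is a classical device, used for basic hypergeometric series in \cite{GK}. Other multidimensional inversions are verified directly in \cite{RS}, by different arguments. What we have not found in the literature is the column relation of Step~3, which replaces the inversion.

\section{Macdonald Polynomials}

We follow the notation of \cite[Chapter VI]{Ma}. Let $\mathsf N$ and $\mathsf Z$ be the sets of nonnegative integers and of integers, and let $|\mu|$ be the sum of the entries of a sequence $\mu$. For $k\in\mathsf N\cup\{\infty\}$ put $(z;q)_k=\prod_{0\le m<k}(1-zq^m)$.

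The Macdonald symmetric functions $P_\la(q,t)$ and $Q_\la(q,t)$ are dual bases of the algebra of symmetric functions over $\mathsf Q(q,t)$. The one-row functions $g_r=Q_{(r)}$ are given by
\[
\sum_{r\ge0}g_rz^r=\prod_{i\ge1}\frac{(tzx_i;q)_\infty}{(zx_i;q)_\infty}.
\]
Partitions may end with zeros. We set $Q_\mu=0$ when the integer sequence $\mu$ is not a partition, and $g_r=e_r=0$ when $r<0$.

The scalar identities we have to prove are rational in $q,t$. It is therefore enough to check them for real $0<q,t<1$ such that $q^at^b\ne1$ for all integer pairs $(a,b)\ne(0,0)$. We assume this whenever we use the functions
\[
f(z)=\frac{(tz;q)_\infty}{(qz;q)_\infty},\qquad
F(z)=\frac1{f(z)}=\frac{(qz;q)_\infty}{(tz;q)_\infty}.
\]
Two properties are immediate from the definition. First,
\begin{equation}\label{shift}
(1-tz)\,F(z)=(1-qz)\,F(qz).
\end{equation}
Second, for $a\in\mathsf Z$ and $b\in\mathsf N$,
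\begin{equation}\label{zeros}
F(q^at^b)\ \text{is finite, and it is zero exactly when $b=0$ and $a<0$.}
\end{equation}

\section{Pieri formula}

For a partition $\kappa=(\kappa_1,\ldots,\kappa_{n+1})$ and any $\mu\in\mathsf Z^n$, put
\begin{multline}\label{psi}
\psi_{\kappa/\mu}=\prod_{1\le i\le j\le n}
f(q^{\mu_i-\mu_j}t^{j-i})\,f(q^{\kappa_i-\kappa_{j+1}}t^{j-i})\\
\times F(q^{\kappa_i-\mu_j}t^{j-i})\,F(q^{\mu_i-\kappa_{j+1}}t^{j-i}).
\end{multline}
By \eqref{zeros} all the factors are finite, and $\psi_{\kappa/\mu}=0$ unless
\begin{equation}\label{inter}
\kappa_1\ge\mu_1\ge\kappa_2\ge\cdots\ge\mu_n\ge\kappa_{n+1}.
\end{equation}

\begin{theo}[Macdonald]\label{pieri}
For $\mu\in\mathsf Z^n$ and $r\in\mathsf Z$ we have
\[
g_r\,Q_\mu=\sum_\kappa\psi_{\kappa/\mu}\,Q_\kappa,
\]
summed over the partitions $\kappa=(\kappa_1,\ldots,\kappa_{n+1})$ with $|\kappa|=|\mu|+r$.
\end{theo}

When $\mu$ is a partition and $r\ge0$, this is \cite[p.~340, (6.24)(ii), and p.~342, Example 2(b)]{Ma}. Indeed \eqref{inter} says that $\kappa/\mu$ is a horizontal strip, and then the factors of \eqref{psi} with $j$ larger than the length of $\mu$ cancel, because $\mu_j=\kappa_{j+1}=0$. In all other cases no $\kappa$ in the sum satisfies \eqref{inter}, and both sides are zero.

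\section{Main results}

Fix $n\ge1$. Given indeterminates $u=(u_1,\ldots,u_n)$ and $\ta\in\mathsf N^n$, write $v_i=q^{\ta_i}u_i$ and $\Delta(v)=\prod_{i<j}(v_i-v_j)$. The coefficient introduced in \cite{LS1} is the following rational function of $u$:
\begin{multline}\label{defc}
c^{(q,t)}_\ta(u)=\prod_{i=1}^n t^{\ta_i}
\frac{(q/t;q)_{\ta_i}}{(q;q)_{\ta_i}}\,
\frac{(qu_i;q)_{\ta_i}}{(qtu_i;q)_{\ta_i}}
\prod_{1\le i<j\le n}
\frac{(qu_i/tu_j;q)_{\ta_i}}{(qu_i/u_j;q)_{\ta_i}}\,
\frac{(tu_i/v_j;q)_{\ta_i}}{(u_i/v_j;q)_{\ta_i}}\\
\times\frac1{\Delta(v)}\det_{1\le i,j\le n}
\left[v_i^{n-j}\left(1-t^{j-1}\frac{1-tv_i}{1-v_i}
\prod_{k=1}^n\frac{u_k-v_i}{tu_k-v_i}\right)\right].
\end{multline}

\begin{theo}[Lassalle--Schlosser]\label{main}
Let $\la\in\mathsf Z^{n+1}$. Each $c_\ta^{(q,t)}$ is regular at the point $u_k=q^{\la_k-\la_{n+1}}t^{n-k}$ $(1\le k\le n)$, and with these values
\begin{equation}\label{rec}
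Q_\la=\sum_{\ta\in\mathsf N^n}c^{(q,t)}_\ta(u)\;
g_{\la_{n+1}-|\ta|}\;Q_{(\la_1+\ta_1,\ldots,\la_n+\ta_n)}.
\end{equation}
\end{theo}

The sum is finite, since only $|\ta|\le\la_{n+1}$ contributes. Theorem~4.1 of \cite{LS1} is the case where $\la$ is a partition of length $n+1$. Allowing all integer sequences, an extension also discussed at the end of \cite{LS2}, costs nothing here.

\begin{proof}
\textit{Step 1: rewriting the coefficient.}
In this step $u_1,\ldots,u_n$ are generic. Put $u_{n+1}=1/t$ and, for $1\le i\le n$ and $s\in\mathsf N$,
\[
A(z)=\prod_{k=1}^{n+1}\Big(1-\frac z{u_k}\Big),\qquad
\xi_i(s)=\prod_{m=1}^s\frac{A(q^mu_i/t)}{A(q^mu_i)},\qquad \xi_i(-1)=0.
\]
Then
\begin{equation}\label{recA}
\xi_i(s)\,A(q^su_i)=\xi_i(s-1)\,A(q^su_i/t)\qquad(s\ge0),
\end{equation}
the case $s=0$ being $A(u_i)=0$. We claim that
\begin{multline}\label{newc}
c^{(q,t)}_\ta(u)=\frac1{u_1\cdots u_n\,\Delta(u)}
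\prod_{i=1}^n(t/q)^{i\ta_i}
\prod_{1\le i<j\le n}\frac{f(u_i/u_j)}{f(v_i/v_j)}\\
\times\det_{1\le i,j\le n}
\Big[\xi_i(\ta_i)\,v_i^{n+1-j}-\xi_i(\ta_i-1)\,(v_i/t)^{n+1-j}\Big].
\end{multline}

Write $\rho_{ik}=(qu_i/tu_k;q)_{\ta_i}/(qu_i/u_k;q)_{\ta_i}$, so that $\xi_i(\ta_i)=\prod_{k=1}^{n+1}\rho_{ik}$. The first line of \eqref{defc} is
\[
t^{|\ta|}\prod_{i=1}^n\prod_{k=i}^{n+1}\rho_{ik}
\prod_{1\le i<j\le n}\frac{h(u_i/v_j)}{h(v_i/v_j)},
\qquad\text{where } h(z)=\frac{(tz;q)_\infty}{(z;q)_\infty}.
\]
The missing factors $\rho_{ji}$ with $i<j$ are supplied by
\[
\frac{h(u_i/v_j)}{h(u_i/u_j)}
=\prod_{m=1}^{\ta_j}\frac{1-tu_i/q^mu_j}{1-u_i/q^mu_j}=t^{\ta_j}\rho_{ji}.
\]
Together with $(x-y)\,h(x/y)=-y\,f(x/y)$, this gives
\[
\frac1{v_i-v_j}\,\frac{h(u_i/v_j)}{h(v_i/v_j)}
=\frac{(t/q)^{\ta_j}\rho_{ji}}{u_i-u_j}\,\frac{f(u_i/u_j)}{f(v_i/v_j)}.
\]
Hence the whole factor in front of the determinant in \eqref{defc} equals
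\[
\frac{t^{|\ta|}}{\Delta(u)}\prod_{i=1}^n(t/q)^{(i-1)\ta_i}\,\xi_i(\ta_i)
\prod_{1\le i<j\le n}\frac{f(u_i/u_j)}{f(v_i/v_j)}.
\]
The $(i,j)$ entry of that determinant is
\[
\frac1{q^{\ta_i}u_i}\left(v_i^{n+1-j}-(v_i/t)^{n+1-j}\frac{A(v_i)}{A(v_i/t)}\right).
\]
Moving $\xi_i(\ta_i)$ into row $i$ and using \eqref{recA}, we obtain \eqref{newc}.

From now on $u_k=q^{\la_k-\la_{n+1}}t^{n-k}$, a formula that also holds for $k=n+1$. The exponent of $t$ in $u_i/u_k$ is $k-i$. Thus $\Delta(u)\ne0$, and $A(q^mu_i)\ne0$ for $m\ge1$. By \eqref{zeros} the values of $f$ in \eqref{newc} are finite and nonzero. So $c_\ta^{(q,t)}$ is regular at this point, and \eqref{recA} and \eqref{newc} remain valid there.

\medskip\noindent
\textit{Step 2: separating the summation indices.}
By Theorem~\ref{pieri} the right-hand side of \eqref{rec} is $\sum_\kappa S_\kappa Q_\kappa$, where $\kappa=(\kappa_1,\ldots,\kappa_{n+1})$ runs over the partitions with $|\kappa|=|\la|$, and
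\[
S_\kappa=\sum_{\ta\in\mathsf N^n}c^{(q,t)}_\ta(u)\,
\psi_{\kappa/(\la_1+\ta_1,\ldots,\la_n+\ta_n)}.
\]
If $\kappa=\la$, condition \eqref{inter} leaves only the term $\ta=0$. Both of its factors equal $1$, by \eqref{newc} and \eqref{psi}. It remains to show that $S_\kappa=0$ for $\kappa\ne\la$.

Put $w_k=q^{\kappa_k-\la_{n+1}}t^{n-k}$ for $1\le k\le n+1$. Up to a factor independent of $\ta$, formula \eqref{psi} for $\psi_{\kappa/(\la_1+\ta_1,\ldots,\la_n+\ta_n)}$ reads
\[
\prod_{1\le i<j\le n}f(v_i/v_j)\
\prod_{i=1}^n\Bigg(\prod_{k=1}^iF(w_k/v_i)\prod_{k=i+1}^{n+1}F(v_i/tw_k)\Bigg).
\]
\emph{The factors $f(v_i/v_j)$ cancel those of \eqref{newc}.} Outside the determinant, what is left is a constant times $\prod_i\eta_i(\ta_i)$, where
\[
\eta_i(s)=(t/q)^{is}\prod_{k=1}^iF\Big(\frac{w_k}{q^su_i}\Big)
\prod_{k=i+1}^{n+1}F\Big(\frac{q^su_i}{tw_k}\Big)\qquad(s\in\mathsf Z).
\]
By \eqref{zeros}, $\eta_i(s)$ is finite, and its factor $k=i$ vanishes for $s>\kappa_i-\la_i$. We may therefore define linear forms on polynomials $R(z)$ by the finite sums
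\[
L_i(R)=\sum_{s\ge0}\eta_i(s)\Big(\xi_i(s)\,R(q^su_i)-\xi_i(s-1)\,R(q^su_i/t)\Big).
\]
Row $i$ of the determinant in \eqref{newc} depends on $\ta_i$ only. By multilinearity,
\begin{equation}\label{Sdet}
S_\kappa=\mathrm{const}\cdot\det_{1\le i,j\le n}\big[L_i(z^{n+1-j})\big].
\end{equation}

\medskip\noindent
\textit{Step 3: a relation between the columns.}
Let $B(z)=\prod_{k=1}^{n+1}(1-z/w_k)$. With $x=q^su_i$, apply \eqref{shift} at $z=w_k/x$ for $k\le i$, and at $z=x/qtw_k$ for $k>i$. This gives
\begin{align*}
\frac tq\Big(1-\frac x{tw_k}\Big)F\Big(\frac{w_k}x\Big)
&=\Big(1-\frac x{qw_k}\Big)F\Big(\frac{qw_k}x\Big)&&(k\le i),\\
\Big(1-\frac x{tw_k}\Big)F\Big(\frac x{tw_k}\Big)
&=\Big(1-\frac x{qw_k}\Big)F\Big(\frac x{qtw_k}\Big)&&(k>i).
\end{align*}
Multiplying over $k$, we get
\begin{equation}\label{recB}
\eta_i(s)\,B(q^su_i/t)=\eta_i(s-1)\,B(q^{s-1}u_i).
\end{equation}

By \eqref{recA}, every term of $L_i(A)$ is zero. By \eqref{recB}, the sum $L_i(B)$ telescopes:
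\[
L_i(B)=\sum_{s\ge0}\big(T(s)-T(s-1)\big)=0,
\qquad T(s)=\xi_i(s)\,\eta_i(s)\,B(q^su_i),
\]
since $T(-1)=0$ and $T(s)=0$ for large $s$. Hence $L_i(A-B)=0$ for all $i$.

The polynomials $A$ and $B$ have degree $n+1$ and constant term $1$. Their leading coefficients agree, because $|\kappa|=|\la|$ gives $\prod_kw_k=\prod_ku_k$. They are different, because the exponent of $t$ determines the index of a root and $\kappa\ne\la$. So $A-B$ is a nontrivial linear combination of $z,\ldots,z^n$. The columns in \eqref{Sdet} are thus linearly dependent, and $S_\kappa=0$.
\end{proof}

The remaining statements of \cite{LS1} follow from Theorem~\ref{main} as they do there. The automorphism $\omega_{q,t}$ of \cite[p.~327]{Ma} sends $Q_\la(q,t)$ to $P_{\la'}(t,q)$, where $\la'$ is the conjugate partition, and sends $g_r$ to $e_r$. Applying it to \eqref{rec} and exchanging $q$ and $t$ gives the dual form.

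\begin{theo}\label{dual}
Let $\la=(1^{m_1},\ldots,(n+1)^{m_{n+1}})$ and $u_k=q^{n-k}t^{m_k+\cdots+m_n}$. Then
\[
P_\la=\sum_{\ta\in\mathsf N^n}c^{(t,q)}_\ta(u)\;e_{m_{n+1}-|\ta|}\;
P_{(1^{m_1+\ta_1-\ta_2},\ldots,(n-1)^{m_{n-1}+\ta_{n-1}-\ta_n},\,n^{m_n+m_{n+1}+\ta_n})},
\]
where a term with a negative multiplicity is zero. The coefficient $c^{(t,q)}_\ta$ is \eqref{defc} with $q$ and $t$ exchanged throughout, so that $v_i=t^{\ta_i}u_i$.
\end{theo}

\section{Analytic developments}

For $\mu\in\mathsf Z^{k+1}$ and $\ta\in\mathsf N^k$, let $c_\ta[\mu]$ be the value of $c^{(q,t)}_\ta$ at $u_i=q^{\mu_i-\mu_{k+1}}t^{k-i}$. Let $\mathsf M^{(n)}$ be the set of arrays $\ta=(\ta(k,i))_{1\le i\le k\le n}$ with entries in $\mathsf N$, and write $\ta(k)\in\mathsf N^k$ for the $k$-th row, with $|\ta(0)|=0$.

\begin{theo}\label{expand}
Let $\la=(\la_1,\ldots,\la_{n+1})$ be a partition. For $\ta\in\mathsf M^{(n)}$ and $0\le k\le n$, define $\mu(\ta,k)\in\mathsf Z^{k+1}$ by $\mu(\ta,k)_i=\la_i+\sum_{j=k+1}^n\ta(j,i)$. Then
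\[
Q_\la=\sum_{\ta\in\mathsf M^{(n)}}\ \prod_{k=1}^nc_{\ta(k)}[\mu(\ta,k)]\
\prod_{k=0}^ng_{\mu(\ta,k)_{k+1}-|\ta(k)|}.
\]
Exchanging $q$ and $t$ in the coefficients and replacing each $g_r$ by $e_r$ gives the expansion of $P_{\la'}(q,t)$.
\end{theo}

\begin{proof}
Apply Theorem~\ref{main} successively to $\mu(\ta,n)=\la$, $\mu(\ta,n-1),\ldots,\mu(\ta,1)$, and finish with $Q_{(r)}=g_r$. The second assertion follows by $\omega_{q,t}$.
\end{proof}

Since Theorem~\ref{main} holds for all integer sequences, the sum may be taken over all of $\mathsf M^{(n)}$. It may equally be restricted to those $\ta$ for which every $\mu(\ta,k)$ is a partition, by discarding zero terms at each step.

\section{Jack polynomials}

In this section $P_\la$ and $Q_\la$ denote the Jack functions, that is, the limits of $P_\la(t^\alpha,t)$ and $Q_\la(t^\alpha,t)$ as $t\to1$ \cite[Chapter VI, \S10]{Ma}. Their coefficients are rational in $\alpha$. With $(x)_k=x(x+1)\cdots(x+k-1)$ and $v_i=u_i+\ta_i$, define the rational function
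\begin{multline*}
c^{(a)}_\ta(u)=\prod_{i=1}^n\frac{(1-a)_{\ta_i}}{\ta_i!}\,
\frac{(u_i+1)_{\ta_i}}{(u_i+1+a)_{\ta_i}}
\prod_{1\le i<j\le n}
\frac{(u_i-u_j+1-a)_{\ta_i}}{(u_i-u_j+1)_{\ta_i}}\,
\frac{(u_i-v_j+a)_{\ta_i}}{(u_i-v_j)_{\ta_i}}\\
\times\frac1{\Delta(v)}\det_{1\le i,j\le n}
\left[v_i^{n-j}-(v_i-a)^{n-j}\,\frac{v_i+a}{v_i}
\prod_{k=1}^n\frac{v_i-u_k}{v_i-u_k-a}\right].
\end{multline*}

\begin{theo}
For partitions $\la$, the following identities hold for Jack functions over $\mathsf Q(\alpha)$:
\begin{enumerate}
\item[(i)] formula \eqref{rec}, with $g_r=Q_{(r)}$ and with coefficients $c^{(1/\alpha)}_\ta(u)$ taken at $u_k=\la_k-\la_{n+1}+(n-k)/\alpha$;
\item[(ii)] the formula of Theorem~\ref{dual}, with coefficients $c^{(\alpha)}_\ta(u)$ taken at $u_k=m_k+\cdots+m_n+(n-k)\alpha$.
\end{enumerate}
\end{theo}

\begin{proof}
It suffices to take $\alpha>0$ irrational. For (i), put $a=1/\alpha$, $q=e^\varepsilon$ and $t=q^a$, evaluate \eqref{defc} at $(q^{u_1},\ldots,q^{u_n})$, and let $\varepsilon\to0$. The first line of \eqref{defc} tends to the first line of $c^{(a)}_\ta(u)$.

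The entries of the determinant have the form $R_j(q^{v_i})-r_iR_j(q^{v_i-a})$, where $R_j(z)=z^{n-j}$ and $r_i$ does not depend on $j$. By column operations we may replace $R_j(z)$ by $((z-1)/\varepsilon)^{n-j}$, both here and in the Vandermonde determinant, without changing their quotient. The new polynomials tend to $v_i^{n-j}$ at $z=q^{v_i}$ and to $(v_i-a)^{n-j}$ at $z=q^{v_i-a}$.

If $\ta_i=0$, then $r_i$ and its counterpart in $c^{(a)}_\ta$ vanish identically. If $\ta_i>0$, then
\[
r_i\longrightarrow\frac{v_i+a}{v_i}\prod_{k=1}^n\frac{v_i-u_k}{v_i-u_k-a},
\]
and no denominator is zero, because $\la$ is a partition and $a$ is irrational. This proves (i). The same computation with $q$ and $t$ exchanged and $a=\alpha$ proves (ii).
\end{proof}

Iterating these two recursions over partitions gives the Jack analogues of Theorem~\ref{expand}.

\end{document}
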